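\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Grouplike types and supersimplicity in fields with an action of the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\calu}{{\mathcal U}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\si}{\sigma}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\QA}{\Q\mathrm{ACFA}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Fix}{Fix}
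\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Me} Medvedev showed that fields with an action $(\si_q)_{q\in\Q}$ of $(\Q,+)$ have a model companion $\QA$, which is simple but not supersimple. She conjectured that a type whose reduct to $\si_1$ is minimal and grouplike has finite rank. We prove this conjecture in every characteristic. More generally, a type of the reduct has finite rank in $\QA$ if it is hereditarily orthogonal to the fixed field of $\si_1$, and has an unranked completion otherwise. This determines the supersimple definable sets of $\QA$.

Medvedev a montr\'e dans \cite{Me} que les corps munis d'une action $(\si_q)_{q\in\Q}$ de $(\Q,+)$ ont une mod\`ele-compagne $\QA$, simple mais non supersimple. Elle a conjectur\'e qu'un type dont le r\'eduit \`a $\si_1$ est minimal, modulaire et non trivial est de rang fini. Nous d\'emontrons cette conjecture en toute caract\'eristique. Plus g\'en\'eralement, un type du r\'eduit est de rang fini dans $\QA$ s'il est h\'er\'editairement orthogonal au corps fixe de $\si_1$, et poss\`ede sinon une compl\'etion non rang\'ee. Ceci d\'etermine les ensembles d\'efinissables supersimples de $\QA$.
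\end{abstract}

\section{Introduction}
The structures studied here are fields, of any characteristic, with an action $(\si_q)_{q\in\Q}$ of the additive group of the rationals. Medvedev \cite{Me} showed that their theory has a simple model companion $\QA$, whose reduct to $\si=\si_1$ is governed by the theory ACFA of \cite{CH}. Now ACFA is supersimple, whereas in $\QA$ the fixed field $F=\Fix(\si)$ is unranked. One would like to know whether $F$ is the only obstruction. So take a complete type of the reduct, view it as a partial type of $\QA$, and consider the conditions:\\[0.05in]
(i) The type is hereditarily orthogonal to $F$, in the sense of ACFA.\\
(ii) The SU-ranks of its completions in $\QA$ are bounded by an integer.\\[0.05in]
A minimal type of ACFA is trivial, grouplike, or nonorthogonal to a fixed field (possibly twisted by Frobenius). The first and third cases are dealt with in Theorem 5 of \cite{Me}. In the second case the rank can go up. In Medvedev's example, the minimal group $\si(x)=x^4$ acquires the subgroup $\si_{1/2}(x)=x^2$. Naming $\si_{1/n}$ could a priori multiply the rank by $n$, and Conjecture 6 of \cite{Me} asserts that a grouplike minimal type nevertheless has finite rank in $\QA$.

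Medvedev proved this in characteristic $0$ for subgroups of the multiplicative group and of elliptic curves fixed by all the $\si_q$. She also proved it for groups given by a correspondence whose two projections have different degrees. General abelian varieties, and the additive group in positive characteristic, were left open, and we know of no later progress. We prove the conjecture in full (Theorem \ref{conj}), and deduce that (i) and (ii) are equivalent for every type (Theorem \ref{general}).

In Section 3 we consider a simple abelian variety $A$. The difficulty is that $A$ may be isogenous to $A^{\si_q}$ for many $q$, with no control over the isogenies. We attach three algebraic numbers to a difference equation on $A$: a normalized eigenvalue, a multiplier for a polarization, and a limit degree. If all three are roots of unity, the equation reduces to a linear difference equation, which orthogonality to $F$ forbids. Otherwise one of them bounds the number of pieces into which the equation can break when a root of $\si$ is named.

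In Section 4 we prove the conjecture. For the additive group we again use the fact that linear difference equations acquire no new solutions, and obtain a sharp bound: the rank is at most the degree of the equation in the Frobenius. In Section 5 we pass to arbitrary types and definable sets.

\section{Preliminaries}
For simple theories we follow \cite{Wa}, and for abelian varieties \cite{Mu}. We fix a large saturated model $\calu$ of $\QA$, and put $\si=\si_1$ and $F=\Fix(\si)$. By \emph{the reduct} we mean the difference field $(\calu,\si)$. The symbols $\tp$, $\acl$, $\SU$ refer to the full structure, and $\tp_\si$, $\acl_\si$, $\SU_\si$ to the reduct. Note that each $\si_q$ is an automorphism of the reduct.

A small algebraically closed subfield $E$ of $\calu$ is \emph{$\si$-closed} if $\si(E)=E$, and \emph{closed} if $\si_q(E)=E$ for all $q$. Throughout, $E,E',\ldots$ are $\si$-closed, $K,K',\ldots$ are closed, and $a,b$ are finite tuples. Points of varieties are treated as tuples. We write $\deg_\si(a/E)$ for the transcendence degree of $\acl_\si(Ea)$ over $E$. A \emph{fixed field} is a field defined by $\si^k(x)=\Frob^m(x)$, where $k>0$, $m\in\Z$, and $m=0$ in characteristic $0$.

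\begin{Fact}\label{basic}
\begin{enumerate}
\item (\cite{Me}, Theorem 1 and Section 3.) $\QA$ is simple, and $(\calu,\si_q)$ is a model of ACFA for $q\neq0$. The set $\acl(X)$ is the smallest closed field containing $X$. For closed fields, independence is algebraic independence.
\item (\cite{CH}.) ACFA is supersimple, and the same descriptions hold in the reduct with ``$\si$-closed'' for ``closed''. A difference field isomorphism between $\si$-closed fields is elementary in the reduct. $\SU_\si(a/E)$ is finite if and only if $\deg_\si(a/E)$ is finite. A nonalgebraic type of finite rank is nonorthogonal to a type of rank $1$.
\item (\cite{CH}.) $E$ and $F$ are linearly disjoint over $E\cap F$, and $\Fix(\si^k)$ is a finite extension of $F$ for $k>0$.
\end{enumerate}
\end{Fact}

In view of the last item, $\tp_\si(a/E)$ is \emph{hereditarily orthogonal to $F$} precisely when
$$\acl_\si(E'a)\cap F\subseteq E'\quad\text{for all }E'\supseteq E,$$
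and this is the form in which we use the notion. It passes to larger base fields and to tuples from $\acl_\si(Ea)$.

A set $X$, definable over $E$ in the reduct, is \emph{one-based} (or modular) if for every tuple $a$ from $X$ and every $E'\supseteq E$, the fields $\acl_\si(Ea)$ and $E'$ are independent over their intersection. The next fact comes from \cite{CH} and \cite{CHP}. See Section 1 of \cite{CH2} for a summary, and (5.12) of \cite{CH} and the survey \cite{C} for the group in (b).

\begin{Fact}\label{tri} Work in the reduct.
\begin{enumerate}
\item An $E$-definable set $X$ is one-based if and only if every type over $E$ realized in $X$ is hereditarily orthogonal to all fixed fields. In that case $\deg_\si(a/E)$ is bounded for $a\in X$. Finite products of one-based sets are one-based.
\item Suppose $\SU_\si(a/E)=1$. Then one of the following holds.\\
(a) (Trivial.) Realizations of $\tp_\si(a/E)$ which are pairwise independent over $E$ are independent over $E$.\\
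(b) (Grouplike.) Over some $E'\supseteq E$ with $a\notin E'$, the tuple $a$ is interalgebraic with a point of a one-based $E'$-definable subgroup of $A(\calu)$. Here $A$ is $\Gm$, or a simple abelian variety over $E'$, or, in positive characteristic only, $\Ga$.\\
(c) (Fieldlike.) Over some $E'\supseteq E$ with $a\notin E'$, the tuple $a$ is interalgebraic with an element of a fixed field.
\end{enumerate}
\end{Fact}

\begin{Lemma}\label{orth} Suppose that $\tp_\si(a/E)$ is hereditarily orthogonal to $F$.
\begin{enumerate}
\item So is $\tp_\si(b/K)$, for any $K\supseteq E$ and $b\in\acl(Ka)$.
\item Suppose that $a\in X$, where $X$ is $E$-definable in the reduct, and that for some small field $E_1$ all points of $X$ are rational over the compositum $E_1F$. Then $a\in E$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. As $\si_q$ preserves $K$ and $F$, each $\tp_\si(\si_q(a)/K)$ is hereditarily orthogonal to $F$. So adjoining finitely many of the $\si_q(a)$, one at a time, to some $E'\supseteq K$ adds no element of $F$ to its $\si$-closure. And $b$ is in the $\si$-closure of $K$ and finitely many $\si_q(a)$.

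2. We may take $E_1\supseteq E$ to be $\si$-closed. Moving it by an automorphism of the reduct over $E$, we may take it independent from $a$ over $E$. Let $M=\acl_\si(E_1a)$. Then $M\cap F\subseteq E_1$, so by Fact \ref{basic}(3) the fields $M$ and $E_1F$ are linearly disjoint over $E_1$. Both contain $a$. Hence $a\in E_1$, and so $a\in E$.
\end{proof}

Part 2 applies in particular when $X$ is defined by a linear equation $\sum_i c_i\si^i(x)=c$ over $E$, with the $c_i$ not all zero. Indeed $X$ is then a coset of a finite-dimensional $F$-vector space.

The next lemma adapts the construction used for powers of $\si$ in (1.12) of \cite{CH}.

\begin{Lemma}\label{free}
Let $K\subseteq E$. After moving $E$ by an automorphism of the reduct over $K$, the fields $\si_q(E)$, $0\leq q<1$, are algebraically independent over $K$.
\end{Lemma}
\begin{proof}
For $q\in\Q$, let $E_q$ be $E$ made into a $K$-algebra through $\si_{-q}:K\to E$. The identity $E_q\to E_{q+r}$ is $\si_r$-semilinear, and $\si:E_{q+1}\to E_q$ is an isomorphism of $K$-algebras. Use the latter maps to identify $E_{q+1}$ with $E_q$. The former then define an action of $\Q$ on the tensor product over $K$ of the $E_q$, $q\in\Q/\Z$. This action extends that on $K$, and $1$ acts on $E_0$ as $\si$.

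Since $K$ is algebraically closed, the tensor product is a domain, and remains so after tensoring over $K$ with a small elementary submodel of $\calu$ containing $K$. By model completeness and saturation it embeds in $\calu$ over $K$. The resulting embedding of $E_0$ is elementary in the reduct by Fact \ref{basic}(2).
\end{proof}

It is convenient to let the parameters vary along with the type.

\begin{Definition}
$\rho(a/E)$ is the supremum of the ranks $\SU(a^*/E^*)$, where $(a^*,E^*)$ ranges over the images of $(a,E)$ under automorphisms of the reduct.
\end{Definition}

So $\rho(a/E)$ bounds the rank of every completion of $\tp_\si(a/E)$. It depends only on $E$ and $\acl_\si(Ea)$.

\begin{Lemma}\label{rho}
\begin{enumerate}
\item If $\rho(b/E)$ and $\rho(a/\acl_\si(Eb))$ are finite, then $\rho(ab/E)$ is at most their sum.
\item If $E'\supseteq E$ is independent from $a$ over $E$ in the reduct, then $\rho(a/E)=\rho(a/E')$.
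\end{enumerate}
\end{Lemma}
\begin{proof}
1 is Lascar's inequality. In 2, the inequality $\geq$ is clear. As the hypothesis is invariant under automorphisms of the reduct, it suffices to show $\SU(a/E)\leq\rho(a/E')$.

Let $K=\acl(E)$ and $L=\acl(Ea)$. Moving $E'$ over $\acl_\si(Ea)$ in the reduct, we may assume it is independent from $L$ over $\acl_\si(Ea)$, hence over $E$. So a transcendence basis $X$ of $KE'$ over $K$ is algebraically independent over $L$. Apply Lemma \ref{free} to $L\subseteq\acl_\si(LE')$. We may then assume that the union of the $\si_q(X)$, $0\leq q<1$, is algebraically independent over $L$. This union is a transcendence basis of $\acl(E')$ over $K$. So $a$ is independent from $E'$ over $E$ in the full structure, and $\SU(a/E)=\SU(a/E')$.
\end{proof}

We also recall the ratio of the limit degree to the inverse limit degree (\cite{CH3}, Lemma 1.4, and \cite{CP}, Fact 5.4), in the form we need.

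\begin{Remark}\label{ratio}
Let $M_0\subseteq M$ be algebraically closed fields, with a finite transcendence basis $x$, and let $\theta$ be an automorphism of $M$ with $\theta(M_0)=M_0$. Then the rational number
$$\Delta(\theta)=\frac{[M_0(x,\theta x):M_0(x)]}{[M_0(x,\theta x):M_0(\theta x)]}$$
does not depend on $x$, and $\Delta(\theta^n)=\Delta(\theta)^n$. The same holds for the number $\Delta_s(\theta)$ defined with separable degrees.
\end{Remark}
\begin{proof}
For transcendence bases $x,y$ put $(y:x)=[M':M_0(x)]/[M':M_0(y)]$, where $M'$ is any finite extension of $M_0(x,y)$. Then $(z:x)=(z:y)(y:x)$ and $(\theta y:\theta x)=(y:x)$, and both assertions follow.
\end{proof}

\section{Twisted endomorphisms and limit degrees}
In this section $A$ is $\Gm$ or a simple abelian variety, defined over $E$, and $K=\acl(E)$. We write $A_q$ for the transform $A^{\si_q}$. Let $R_q$ be the set of expressions $\varphi\si_q$ with $\varphi\in\Hom(A_q,A)\otimes\Q$. Then $R=\bigoplus_{q\in\Q}R_q$ is a graded ring, with
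$$(\varphi\si_q)(\varphi'\si_{q'})=(\varphi\circ\varphi'^{\,\si_q})\si_{q+q'},$$
and it acts on the $\Q$-vector space $A(\calu)/A(K)$. Let $R_\Z=\bigoplus_{q\in\Z}R_q$. This is the ring used by Hrushovski \cite{H} to describe the definable subgroups of $A$ in ACFA; see also \cite{CH4}. The homomorphisms occurring in $R_\Z$ are defined over $E$, so $R_\Z$ acts on $A(\calu)/A(E)$. Both $R_\Z$ and this action involve only the reduct.

As $A$ is simple, the nonzero homogeneous elements of $R$ are invertible. So $H=\{q:R_q\neq0\}$ is a subgroup of $\Q$, and $D=R_0$ is a division algebra of finite dimension over $\Q$. Its centre $Z$ is a number field. Let $k$ be the order of $\mathrm{Aut}(Z)$.

Suppose that $A$ is an abelian variety. Let $\Gamma$ be the group of nonzero homogeneous elements of $R$ which commute with $D$. Then $Z^\times$ is central in $\Gamma$ and $\Gamma/Z^\times$ embeds in the locally cyclic group $\Q$, so $\Gamma$ is commutative. Moreover
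\begin{equation}\label{central}
\Gamma\cap R_{kq}\neq\emptyset\quad\text{for every }q\in H.
\end{equation}
Indeed, if $0\neq t\in R_q$, then conjugation by $t^k$ is an automorphism of $D$ fixing $Z$ pointwise, and so is inner by the Skolem--Noether theorem. When $A=\Gm$ we put $\Gamma=\{\si_q:q\in\Q\}$, and (\ref{central}) still holds.

Until Proposition \ref{length}, $A$ is an abelian variety. Fix a polarization $\lambda:A\to A^\vee$, and let $\lambda_q=\lambda^{\si_q}$. For $\gamma=\varphi\si_q$ put
$$\gamma^\dagger=(\lambda_q^{-1}\varphi^\vee\lambda)^{\si_{-q}}\,\si_{-q}\in R_{-q}.$$
Then $(\gamma\gamma')^\dagger=\gamma'^\dagger\gamma^\dagger$, and on $D$ this is the Rosati involution. So $\dagger$ preserves $\Gamma$, and
$$u:\Gamma\to Z^\times,\qquad u(\gamma)=\gamma^\dagger\gamma,$$
is a homomorphism. Note that $u(\varphi\si_q)=1$ means $\varphi^\vee\lambda\varphi=\lambda_q$.

Let $\gamma\in\Gamma\cap R_q$ with $q>0$. Write $\gamma^i=\psi_i^{-1}\si_{iq}$, where $\psi_i\in\Hom(A,A_{iq})\otimes\Q$. Thus
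\begin{equation}\label{cocycle}
\psi_{i+j}=\psi_j^{\si_{iq}}\circ\psi_i .
\end{equation}
For $j\geq1$, let $B_j(\gamma)\subseteq A\times A_q\times\cdots\times A_{(j-1)q}$ be the image of $A$ under any positive multiple of $(\psi_0,\ldots,\psi_{j-1})$ which is a morphism. It is an abelian variety, and its coordinate projections are isogenies. Let $d_j(\gamma)$ be the degree of the first projection $B_j(\gamma)\to A$. Here and below kernels are group schemes, and degrees include the inseparable part.

Omitting the last coordinate gives an isogeny $B_{j+1}\to B_j$ of degree $d_{j+1}/d_j$. By (\ref{cocycle}), omitting the first coordinate gives an isogeny $B_{j+1}\to B_j^{\si_q}$. Omitting the first coordinate also embeds the kernel of $B_{j+2}\to B_{j+1}$ into that of $B_{j+1}^{\si_q}\to B_j^{\si_q}$. So the positive integers $d_{j+1}/d_j$ form a nonincreasing sequence.

\begin{Definition}
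The limit degree $\ld(\gamma)$ is the eventual value of $d_{j+1}(\gamma)/d_j(\gamma)$. It is a positive integer, equal to $\lim_j d_j(\gamma)^{1/j}$.
\end{Definition}

This is a version of Cohn's limit degree (\cite{Co}, 5.16). The following is the counterpart of the power law for Willis's scale \cite{Wi} and for the distant degree of \cite{CH3}.

\begin{Lemma}\label{power} $\ld(\gamma^n)=\ld(\gamma)^n$ for $n\geq1$.
\end{Lemma}
\begin{proof}
Projection on the coordinates $x_0,x_n,\ldots,x_{(j-1)n}$ is an isogeny $B_{nj}(\gamma)\to B_j(\gamma^n)$, of degree $d_{nj}(\gamma)/d_j(\gamma^n)$. Choose $N>0$ such that $N\psi_0,\ldots,N\psi_{n-1}$ are morphisms. By (\ref{cocycle}), for $i<j$ and $l<n$ the identity
$$Nx_{ni+l}=(N\psi_l)^{\si_{niq}}(x_{ni})$$
holds between morphisms on $B_{nj}(\gamma)$. So the kernel of our isogeny is killed by $N$, and its order is at most $N^{2\dim A}$. Take $j$-th roots and let $j\to\infty$.
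\end{proof}

\begin{Lemma}\label{descent}
Let $\gamma\in\Gamma\cap R_q$, where $q$ is a positive integer, and suppose $u(\gamma)=1$ and $\ld(\gamma)=1$. Let $x\in A(\calu)$, with $\tp_\si(x/E)$ hereditarily orthogonal to $F$. If $\gamma$ fixes the class of $x$ in $A(\calu)/A(E)$, then $x\in A(E)$.
\end{Lemma}
\begin{proof}
Write $\gamma=\varphi\si_q$. Choose $j$ such that $B_{j+1}\to B_j$ is an isomorphism. Let $B=B_j$, let $\pi:B\to A$ be the first projection, and let $\chi$ be the isogeny $B\cong B_{j+1}\to B^{\si_q}$. All these are defined over $E$, and
$$\pi^{\si_q}\chi=\varphi^{-1}\pi .$$
Let $\mu$ be the polarization $\pi^\vee\lambda\pi$ of $B$. From $\varphi^\vee\lambda\varphi=\lambda_q$ we get $\chi^\vee\mu^{\si_q}\chi=\mu$. Comparing degrees, $\chi$ is an isomorphism.

Let $\mathcal L$ be the pullback of the Poincar\'e bundle under $(\mathrm{id},\mu):B\to B\times B^\vee$. It is ample, and the last equation gives $\chi^*\mathcal L^{\si_q}\cong\mathcal L$. Embed $B$ in ${\mathbb P}^N$, over $E$, by the complete linear system of $\mathcal L^3$. Then $\chi$ is the restriction of the projective transformation given by some $C\in GL_{N+1}(E)$. Choose $Y\in GL_{N+1}(\calu)$ solving the linear difference equation $\si_q(Y)=CY$. Then
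\begin{equation}\label{lin}
z\in B(\calu),\ \si_q(z)=\chi(z)\quad\Longrightarrow\quad Y^{-1}z\in{\mathbb P}^N(\Fix(\si^q)).
\end{equation}

Take $y\in B(\calu)$ with $\pi(y)=x$, so $y\in\acl_\si(Ex)$, and let $c=\si_q(y)-\chi(y)$. By hypothesis $\si_q(x)$ and $\varphi^{-1}(x)$ agree modulo $A_q(E)$. So $\pi^{\si_q}(c)$ is rational over $E$, and hence so is $c$. The set $\{z\in B(\calu):\si_q(z)-\chi(z)=c\}$ is therefore $E$-definable in the reduct. It contains $y$, and by (\ref{lin}) its points are rational over $E(y,Y)\Fix(\si^q)$. By Fact \ref{basic}(3) and Lemma \ref{orth}(2), $y\in B(E)$.
\end{proof}

We now allow $A=\Gm$ again. In that case the next argument comes down to factoring polynomials $f(T^n)$, the case treated in \cite{Me}.

\begin{Proposition}\label{length}
Let $a\in A(\calu)$, with $\tp_\si(a/E)$ hereditarily orthogonal to $F$. Suppose that the class $\bar a$ of $a$ in $A(\calu)/A(E)$ is killed by a nonzero element of $R_\Z$. Let $\tilde a$ be the class of $a$ in $A(\calu)/A(K)$. Then the $R$-module $R\tilde a$ has finite length. Moreover there is a single bound on this length for all images of $(a,E,A)$ under automorphisms of the reduct.
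\end{Proposition}
\begin{proof}
We may assume $\bar a\neq0$. A nonzero element killing $\bar a$ is then not homogeneous, so $H\cap\Z=h\Z$ for some $h>0$. Thus $R_\Z$ is a skew Laurent polynomial ring over $D$, and its proper quotient $R_\Z\bar a$ has finite dimension over $D$. By (\ref{central}) we can fix $\delta\in\Gamma\cap R_{kh}$. Let $f\in Z[T]$ be monic of least degree with $f(\delta)\bar a=0$. As $\delta$ is invertible, $f(0)\neq0$.

Let $f_0$ be a monic irreducible factor of $f$, let $\alpha$ be a root of $f_0$, and put $Z'=Z(\alpha)$.

\vspace{2mm}
\noindent
{\em Claim.} There is an integer $e>0$ with the following property. If $n\geq1$, $\gamma\in\Gamma$, $c\in Z^\times$ and $\gamma^n=c\delta$, then $T^n-c\alpha$ has at most $e$ irreducible factors over $Z'$.

\vspace{2mm}
\noindent
{\em Proof.} Consider a monic irreducible factor, of degree $r$ say. The product $y$ of its roots lies in $Z'$, and
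\begin{equation}\label{root}
y^n=(c\alpha)^r .
\end{equation}
We will find $w\in Z'^\times$, not a root of unity and not depending on $n,\gamma,c$ or the factor, such that $w^r$ is an $n$-th power in $Z'$. This suffices. Indeed $Z'^\times$ is free abelian modulo roots of unity, so there is a homomorphism $\nu:Z'^\times\to\Z$ with $e=\nu(w)>0$. Then $n$ divides $er$, so every factor has degree at least $n/e$.

Let $v=(f/f_0)(\delta)\bar a$. It is nonzero, and $Z[\delta]v$ is a line over $Z'$ on which $\delta$ acts as $\alpha$. Also $v$ is the class of a point $x$ rational over $\acl_\si(Ea)$, so $\tp_\si(x/E)$ is hereditarily orthogonal to $F$.

If $A=\Gm$, then $\delta=\si$ and $c=1$, and we take $w=\alpha$. If we had $\alpha^j=1$ with $j>0$, then $\si^j(x)/x\in E$. Lemma \ref{orth}(2) would give $x\in E$, contradicting $v\neq0$.

Now let $A$ be an abelian variety. Let $\ell=[Z':Z]$, let $\Nm$ be the norm from $Z'$ to $Z$, and put
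$$\beta=\alpha^\ell/\Nm(\alpha)\in Z'^\times,\qquad \varepsilon=\delta^\ell/\Nm(\alpha)\in\Gamma .$$
By (\ref{root}), $\Nm(y)^n=c^{\ell r}\Nm(\alpha)^r$. This lets us eliminate $c$:
$$\beta^r=\big(y^\ell/\Nm(y)\big)^n,\qquad \varepsilon^r=\big(\gamma^{\ell r}/\Nm(y)\big)^n .$$
Apply $u$ and $\ld$ to the second equation, using Lemma \ref{power}. We see that $w^r$ is an $n$-th power in $Z'$ whenever $w$ is one of the three numbers
$$\beta,\qquad u(\varepsilon),\qquad \ld(\varepsilon).$$
Suppose all three are roots of unity. Then for some $j>0$ we have $\beta^j=1$, $u(\varepsilon^j)=1$ and $\ld(\varepsilon^j)=1$. As $\varepsilon$ acts on $Z[\delta]v$ as $\beta$, we have $\varepsilon^jv=v$. The degree $j\ell kh$ of $\varepsilon^j$ is a positive integer, so Lemma \ref{descent} gives $v=0$, a contradiction. This proves the claim.

\vspace{2mm}
\noindent
Let $e_f$ be the sum of the integers $e$ over the irreducible factors of $f$, counted with multiplicity. Only $\lambda$, $R_\Z$ and the action of $R_\Z$ on $\bar a$ entered into the choice of $e_f$. So the same $e_f$ serves for every image of $(a,E,A)$ under an automorphism of the reduct. We show that $R\tilde a$ has length at most $k\,[D:Z]\,e_f$.

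Take a chain of length $s$ of submodules of $R\tilde a$. Its strictness is witnessed by finitely many elements of $R$. These lie in $R'=\bigoplus_{i\in\Z}R_{ih/n}$ for some $n\geq1$ with $h/n\in H$. So the $R'$-module $R'\tilde a$ has length at least $s$. Choose $0\neq t\in R_{h/n}$ and $\gamma\in\Gamma\cap R_{kh/n}$. Then $\gamma^n=c\delta$ for some $c\in Z^\times$. Let
$$R''=\bigoplus_{i\in\Z}R_{ikh/n}=D[\gamma,\gamma^{-1}].$$
We have $R'\tilde a=\sum_{0\leq i<k}t^iR''\tilde a$. As $t$ normalizes $R''$, each summand is an $R''$-module of the same length as $R''\tilde a$.

Over $Z[\gamma,\gamma^{-1}]$ the module $R''\tilde a$ is generated by $[D:Z]$ elements, each killed by $f(\delta)=f(\gamma^n/c)$. Finally, for $f_0$ and $\alpha$ as above,
$$Z[T]/\big(f_0(T^n/c)\big)\cong Z'[T]/(T^n-c\alpha),$$
which has length at most $e$ by the Claim. So $R''\tilde a$ has length at most $[D:Z]\,e_f$, and $s\leq k\,[D:Z]\,e_f$.
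\end{proof}

\section{Main results}
We first show that in a one-based group of the reduct, forking in the full structure is witnessed by homomorphisms. The following lemma is the argument of Hrushovski and Pillay \cite{HP}. We apply it to algebraic loci, since in positive characteristic one-based groups need not be stable.

\begin{Lemma}\label{coset}
Let $P$ be a commutative algebraic group over $E$, and $G$ a one-based subgroup of $P(\calu)$, definable over $E$ in the reduct. Let $b\in G$ and $E'\supseteq E$. Then the algebraic locus $W$ of $b$ over $E'$ is a coset of a connected algebraic subgroup of $P$ defined over $E$.
\end{Lemma}
\begin{proof}
Work in the reduct. Choose $g\in G$ with $\deg_\si(g/E)$ maximal and independent from $E'b$ over $E$. Over $\acl_\si(E'b)$ the point $b+g$ has this same maximal degree. So it too is independent from $E'b$ over $E$.

The locus of $b+g$ over $\acl_\si(E'g)$ is $W+g$. By one-basedness it is defined over $E_1=\acl_\si(E,b+g)$. Let $S$ be the (reduced) stabilizer of $W$, which is also that of $W+g$. It is defined over $E'\cap E_1=E$.

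The coset $g+S=\{x:W+x=W+g\}$ is defined over $E_2=\acl_\si(E',b+g)$, and hence so is $b+S$. But $b+S$ is also defined over $\acl_\si(E'b)$, which meets $E_2$ in $E'$. So $b+S$ is defined over $E'$, and $W\subseteq b+S\subseteq W$. As $W$ is irreducible, $S$ is connected.
\end{proof}

For the next three statements we fix the following data. The group $A$ is $\Gm$, a simple abelian variety over $E$, or $\Ga$ in characteristic $p>0$. The subgroup $G$ of $A(\calu)$ is one-based and $E$-definable in the reduct. Finally $a\in G$ and $K=\acl(E)$. By Fact \ref{tri}(1), $\tp_\si(a/E)$ is hereditarily orthogonal to $F$. The ring $\calo=\bigoplus_{q\in\Q}\Hom_K(A_q,A)\si_q$ acts on $A(\calu)$.

\begin{Lemma}\label{linear}
\begin{enumerate}
\item There is a nonzero $\xi\in\calo$, involving only integers $q$ and homomorphisms defined over $E$, with $\xi(a)\in A(E)$.
\item If $K\subseteq K'\subseteq K''$ and $\tp(a/K'')$ forks over $K'$, then $\xi(a)\in A(K'')\setminus A(K')$ for some $\xi\in\calo$.
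\end{enumerate}
\end{Lemma}
\begin{proof}
Let $q_1,\ldots,q_l$ be distinct rationals, $P=\prod_iA_{q_i}$, and $b=(\si_{q_i}(a))_i$. Then $b$ lies in $\prod_i\si_{q_i}(G)$. This subgroup of $P(\calu)$ is one-based by Fact \ref{tri}(1). It is definable in the reduct over $K$, and over $E$ if the $q_i$ are integers.

Suppose $S''\subsetneq S'$ are connected algebraic subgroups of $P$. There is an isogeny from $P/S''$ to a product of some of the $A_{q_i}$. (For $\Ga$, recall that over an algebraically closed field a quotient of a vector group is a vector group.) So for some $j$ there is a homomorphism $\varphi=\sum_i\varphi_i:P\to A_{q_j}$ which vanishes on $S''$ but not on $S'$. It can be taken over any algebraically closed field of definition of these groups. Put
$$\xi=\sum_i\varphi_i^{\si_{-q_j}}\si_{q_i-q_j}.$$
Then $\xi\neq0$ and $\xi(a)=\si_{-q_j}(\varphi(b))$.

For 1, take $q_i=i$. As $\deg_\si(a/E)$ is finite, for large $l$ the locus of $b$ over $E$ is not $P$. By Lemma \ref{coset} it is a coset $b+S''$. Take $S'=P$. Then $\varphi$ is constant on the locus, so $\varphi(b)$ is rational over $E$.

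For 2, by Fact \ref{basic}(1) we can choose the $q_i$ so that the loci of $b$ over $K'$ and $K''$ differ. By Lemma \ref{coset} they are $b+S'$ and $b+S''$, with $S''\subsetneq S'$ defined over $K$. Now $\varphi$ is constant on the second locus but not on the first. So $\varphi(b)$ is rational over $K''$ but not over $K'$, and the same is true of $\xi(a)$.
\end{proof}

\begin{Proposition}\label{semiab}
If $A$ is $\Gm$ or a simple abelian variety, then $\rho(a/E)$ is finite.
\end{Proposition}
\begin{proof}
By Lemma \ref{linear}(1), Proposition \ref{length} applies to $a$. Suppose $\SU(a/E)\geq s$. Then there are $K=K_0\subseteq\cdots\subseteq K_s$ such that each $\tp(a/K_{i+1})$ forks over $K_i$. By Lemma \ref{linear}(2), the $R$-modules $R\tilde a\cap\big(A(K_i)/A(K)\big)$ increase strictly. So $\SU(a/E)$ is at most the length of $R\tilde a$. The uniformity in Proposition \ref{length} now bounds $\rho(a/E)$.
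\end{proof}

For the additive group we exchange the roles of the two kinds of operator. We take linear difference operators as scalars, and Frobenius as the variable.

\begin{Proposition}\label{additive}
Let $A=\Ga$, and suppose that
$$\sum_{i\in\Z}\sum_{j=0}^m c_{ij}\,\si^i(a)^{p^j}\in E,$$
where the $c_{ij}\in E$ are almost all zero, but not all. Then $\rho(a/E)\leq m$. Such a relation always exists.
\end{Proposition}
\begin{proof}
The last assertion is Lemma \ref{linear}(1). The hypotheses are invariant under automorphisms of the reduct, so it is enough to show $\SU(a/K)\leq m$.

Let $\Lambda=\bigoplus_{q\in\Q}K\si_q\subseteq\calo$. It is a directed union of skew Laurent polynomial rings over $K$, hence an Ore domain. So left $\Lambda$-modules have a rank, which is additive in exact sequences and vanishes exactly on torsion modules. We have $\calo=\bigoplus_{j\geq0}\Lambda\Frob^j$. For $x\in\Lambda$ we have $\Frob\circ x=\theta(x)\circ\Frob$, where $\theta$ raises the coefficients of $x$ to the power $p$.

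Let $\tilde a$ be the class of $a$ in $\calu/K$, and $V=\calo\tilde a$. Decreasing $m$ if necessary, our relation reads $\sum_{j\leq m}x_j\Frob^j\tilde a=0$, with $x_j\in\Lambda$ and $x_m\neq0$. So for every $i\geq0$,
$$\sum_{j\leq m}\theta^i(x_j)\Frob^{i+j}\tilde a=0,\qquad \theta^i(x_m)\neq0 .$$
By induction on $i$, the elements $\Frob^j\tilde a$ with $j<m$ span $V$ after extending scalars to the division ring of fractions of $\Lambda$. Thus $V$ has rank at most $m$.

For $K'\supseteq K$ let $V(K')$ be the submodule $V\cap(K'/K)$. The proposition now follows from:

\vspace{2mm}
\noindent
{\em Claim.} If $K\subseteq K'\subseteq K''$ and $\tp(a/K'')$ forks over $K'$, then $V(K'')$ has larger rank than $V(K')$.

\vspace{2mm}
\noindent
{\em Proof.} By Lemma \ref{linear}(2) there is $b\in\calo a$ with $b\in K''\setminus K'$. If the ranks are equal, then $x(b)\in K'$ for some nonzero $x\in\Lambda$. Choose $n$ such that $x$ is a Laurent polynomial in $\tau=\si_{1/n}$. Then $1$ and the $\tau^i(b)$, $i\in\Z$, span a finite-dimensional vector space over $K'$. This space contains all the $\si^i(b)$, so $b$ satisfies a nontrivial linear difference equation in $\si$ over $K'$. By Lemma \ref{orth}(1), $\tp_\si(b/K')$ is hereditarily orthogonal to $F$. By Lemma \ref{orth}(2), $b\in K'$, a contradiction.
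\end{proof}

\begin{Theorem}\label{conj}
(Any characteristic.) If $\tp_\si(a/E)$ is minimal and grouplike, then $\rho(a/E)$ is finite. In particular the completions of $\tp_\si(a/E)$ in $\QA$ have finite SU-rank, with a common bound.
\end{Theorem}
\begin{proof}
Let $E'$ be as in Fact \ref{tri}(2)(b), and let $b$ be the point of the one-based group given there. By Lemma \ref{rho}(2), $\rho(a/E)=\rho(a/E')=\rho(b/E')$. This is finite by Proposition \ref{semiab} or \ref{additive}.
\end{proof}

This is Conjecture 6 of \cite{Me}. Working over a $\si$-closed field loses nothing. The extensions to $\acl_\si(X)$ of a type of the reduct over an arbitrary set $X$ are conjugate in the reduct, so they have the same $\rho$.

\begin{Remark}
The bound in Proposition \ref{additive} is attained for arbitrarily large $m$. If $m$ is a power of $p$, the subgroup $G$ of $(\calu,+)$ defined by $\si(x)=x^{p^m}+x$ is minimal and one-based in the reduct, and has rank exactly $m$ in $\QA$.
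\end{Remark}
\begin{proof}
For $a\in G\setminus E$ we have $\deg_\si(a/E)=1$, so $G$ is minimal. For orthogonality to the fixed fields we argue as in Corollary 5.5 of \cite{CP}, but with separable degrees. On $E(a)^{alg}$, over $E$, we have $\Delta_s(\si)=p^{-m}$. An element of $E(a)^{alg}\setminus E$ lying in a fixed field would give $\Delta_s(\si^j)=1$ for some $j>0$, contrary to Remark \ref{ratio}. So $G$ is one-based, and has rank at most $m$ by Proposition \ref{additive}.

Let $\tau=\si_{1/m}$ and $\xi=\tau-\Frob-1$. As $m$ is a power of $p$, $\xi^m=\si-\Frob^m-1$. Fix $K$. Since $(\calu,\tau)$ is a saturated model of ACFA, there are $a_0,\ldots,a_{m-1}$, algebraically independent over $K$, with $\xi(a_j)=a_{j+1}$, where $a_m=0$. Apply Lemma \ref{free} with $\tau$ in place of $\si$. We may then assume that the $\si_q(a_j)$, for $0\leq q<1/m$ and $j<m$, are algebraically independent over $K$. So $a_j\notin\acl(Ka_{j+1})$ for $j<m$. Hence $a_0\in G$ has rank at least $m$ over $K$.
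\end{proof}

\section{The general case}
The two remaining kinds of minimal type orthogonal to $F$ are treated in Theorem 5 of \cite{Me}. We need those results for $\rho$, and include proofs.

\begin{Lemma}\label{trivial}
If $\tp_\si(a/E)$ is minimal and trivial, then $\rho(a/E)\leq1$.
\end{Lemma}
\begin{proof}
It suffices to show $\SU(a/K)\leq1$, where $K=\acl(E)$. If not, there is $K'\supseteq K$ such that $a\notin K'$ and $\tp(a/K')$ forks over $K$. From now on we work in the reduct. Each $\si_q(a)$ has rank $1$ over both $K$ and $K'$. Choose $b_i=\si_{q_i}(a)$, $1\leq i\leq l$, with $l$ least such that $(b_1,\ldots,b_l)$ depends on $K'$ over $K$. Then $l\geq2$, and applying $\si_{-q_1}$ we may assume $b_1=a$.

Let $B=\acl_\si(Kb_3\ldots b_l)$ and $C=\acl_\si(K'B)$. By the choice of $l$, the tuples $a$ and $b_2$ are independent over $B$, lie outside $C$, and are interalgebraic over $C$. Let $(a',C')$ be a copy of $(a,C)$ over $\acl_\si(Bb_2)$, independent from $(a,C)$ over that field. Since $a'$ is independent from $b_2$ over $B$, we get $a'\notin\acl_\si(Ba)$. Since $C'$ is independent from $b_2$ over $B$, we get $b_2\notin C''=\acl_\si(CC')$. So $a$ and $a'$ are independent over $E$, lie outside $C''$, and are interalgebraic over $C''$.

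Let $(a_i,a_i')_{i<\omega}$ be independent realizations of $\tp_\si(aa'/C'')$. The $a_i$ and $a_i'$ all realize $\tp_\si(a/E)$ and are pairwise independent over $E$. By triviality they are independent over $E$. Take a finite $c\in C''$ with $a'\in\acl_\si(Eca)$. Then each pair $(a_i,a_i')$ depends on $c$ over $E$ and the preceding pairs. This contradicts the supersimplicity of ACFA.
\end{proof}

\begin{Lemma}\label{twisted}
(Characteristic $p>0$.) If $a$ is an element with $\si^k(a)=\Frob^m(a)$, where $k>0$ and $m\neq0$, then $\rho(a/E)\leq|m|$.
\end{Lemma}
\begin{proof}
Let $n\geq1$ and $\tau=\si_{1/n}$. For any $K$, let $M$ be the algebraic closure of $K(\tau^i(a):i\in\Z)$. Its transcendence degree $t_n(K)$ over $K$ is at most $nk$. Compute $\Delta$ on $M$ using a transcendence basis taken from among the $\tau^i(a)$. By Remark \ref{ratio},
$$\Delta(\tau)^{nk}=\Delta(\tau^{nk})=p^{-m\,t_n(K)}.$$
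As $\Delta(\tau)$ is rational, $|m|\,t_n(K)/nk$ is an integer between $0$ and $|m|$.

Given a forking chain $K_0\subseteq\cdots\subseteq K_s$ for $a$, Fact \ref{basic}(1) shows that $t_n(K_0)>\cdots>t_n(K_s)$ when $n$ is sufficiently divisible. So $s\leq|m|$.
\end{proof}

\begin{Theorem}\label{general}
For any $a$ and $E$, the following are equivalent.\\
(i) $\tp_\si(a/E)$ is hereditarily orthogonal to $F$.\\
(ii) The SU-ranks of the completions of $\tp_\si(a/E)$ in $\QA$ are bounded by an integer.\\
(iii) Every completion of $\tp_\si(a/E)$ in $\QA$ has ordinal SU-rank.
\end{Theorem}
\begin{proof}
(i) implies (ii). First, $\deg_\si(a/E)$ is finite. Otherwise some coordinate $x$ of $a$ is transformally transcendental over $E$. Take $c\in F\setminus\acl_\si(Ea)$ and $E'=\acl_\si(E,x-c)$. Then $x-c$ is transformally transcendental over $E(c)$, so $c\notin E'$. But $c\in\acl_\si(E'a)$, contradicting (i).

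We show that $\rho(a/E)$ is finite by induction on $\SU_\si(a/E)$, the case of rank $0$ being clear. In rank $1$ we use Fact \ref{tri}(2). Case (a) is Lemma \ref{trivial}, and case (b) is Theorem \ref{conj}. In case (c), the fixed field is not of the form $\Fix(\si^k)$, by Lemma \ref{orth}(2). So Lemmas \ref{twisted} and \ref{rho}(2) apply.

In higher rank, Fact \ref{basic}(2) gives $E'\supseteq E$, independent from $a$ over $E$ in the reduct, and $b\in\acl_\si(E'a)$ with $\SU_\si(b/E')=1$. Both $\tp_\si(b/E')$ and $\tp_\si(a/\acl_\si(E'b))$ satisfy (i) and have smaller rank. By induction and Lemma \ref{rho}, $\rho(a/E)=\rho(ab/E')$ is finite.

\vspace{2mm}
\noindent
(ii) implies (iii) is clear.

\vspace{2mm}
\noindent
(iii) implies (i). Suppose $E'\supseteq E$ and $c\in(\acl_\si(E'a)\cap F)\setminus E'$. Let $K=\acl(E')$. Moving $(a,c)$ over $E'$ in the reduct, we may assume $c\notin K$. Applying Lemma \ref{free} to $\acl_\si(Ka)$, we may also assume that the $\si_q(c)$, $q\in\Q/\Z$, are algebraically independent over $K$.

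Let $K_n=\acl(K,\si_{1/n}(c)-c)$. This is the algebraic closure of the field generated over $K$ by the differences $\si_q(c)-\si_{q'}(c)$ with $q-q'\in\frac1n\Z$. So $K_n\subseteq K_{2n}$. The element $\si_{1/(2n)}(c)-c$ lies in $\acl(Ka)\cap K_{2n}$. It is not in $K_n$, being a linear form in the $\si_q(c)$ outside the span of those differences. Hence the types $\tp(a/K_{2^i})$ form an infinite forking chain, and $\tp(a/E)$ is unranked.
\end{proof}

In (iii) one cannot replace ``every'' by ``some'', since a transcendental element fixed by all the $\si_q$ has rank $1$.

Any formula mentions only finitely many of the $\si_q$. So any set definable in $\calu$ is definable in $(\calu,\si_q)$ for some $q>0$, and the following covers all definable sets.

\begin{Corollary}
Let $X$ be definable over $K$ in $(\calu,\si_q)$, where $q>0$. The following are equivalent.\\
(i) In $(\calu,\si_q)$, every type over $K$ realized in $X$ is hereditarily orthogonal to $\Fix(\si_q)$.\\
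(ii) $\SU(a/K)$ is finite for every $a\in X$.\\
(iii) $X$ is supersimple, that is, $\SU(a/K)$ is an ordinal for every $a\in X$.\\
If these hold and $X$ is a definable group, then the ranks in (ii) are bounded.
\end{Corollary}
\begin{proof}
The action $(\si_{qr})_{r\in\Q}$ also makes $\calu$ a model of $\QA$. So we may assume $q=1$ and apply Theorem \ref{general}. In a definable group the rank of any type is at most that of a generic type (see \cite{Wa}).
\end{proof}

\begin{Question}
Are the ranks in (ii) bounded for every definable set $X$ satisfying these conditions?
\end{Question}

\end{document}
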